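# A short proof of global existence for the Poisson–Nernst–Planck system with linear or porous-medium diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinderlehrer, Monsaingeon and Xu constructed global weak solutions of the two-species Poisson–Nernst–Planck system in $\mathbb R^d$, $d\ge3$, by optimal transport. We give an elementary proof of their theorem. We replace the Laplacian by its Yosida approximation, in the transport equations and in the Poisson equation alike, and use upwind fluxes. The system becomes an ordinary differential equation for which the formal a priori estimates hold without error terms, and one passage to the limit finishes the proof. The argument uses neither optimal transport nor parabolic theory, and it applies to all initial data of finite energy.

## 1. The result

Let $d\ge3$ and $m\ge1$, and let $G$ be the fundamental solution of $-\Delta$ in $\mathbb R^d$. We consider

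$$
\begin{aligned}
\partial_tu&=\operatorname{div}F_u, & F_u&=\nabla u^m+u\nabla(U+\psi),\\
\partial_tv&=\operatorname{div}F_v, & F_v&=\nabla v^m+v\nabla(V-\psi),
\end{aligned}
\qquad \psi=G*(u-v). \tag{1}
$$

We assume that $U,V\in C^1(\mathbb R^d)$ and that, for some $c,C>0$ and $\lambda\ge0$,

$$
c|x|^2\le U,V\le C(1+|x|^2),\qquad |\nabla U|,|\nabla V|\le C(1+|x|),\qquad \Delta U,\Delta V\le\lambda, \tag{2}
$$

the last in the sense of distributions. Put $h(s)=s\log s$ if $m=1$ and $h(s)=s^m/(m-1)$ if $m>1$. In both cases $h''(s)=ms^{m-2}$. The free energy is

$$
E(u,v)=\int\Big(h(u)+h(v)+uU+vV+\tfrac12|\nabla\psi|^2\Big)dx .
$$

A pair of probability densities has *finite energy* if each of these five terms is integrable. We write $\|(u,v)\|_p=(\|u\|_p^p+\|v\|_p^p)^{1/p}$, with the maximum of the two norms if $p=\infty$.

**Theorem.** *Let $(u^0,v^0)$ be a pair of probability densities of finite energy. There are curves of probability densities $u(t),v(t)$, $t\ge0$, starting at $u^0,v^0$ and continuous for the quadratic Wasserstein distance $W_2$, with the following properties.*

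**(a)** *For every $T>0$, we have $u^{m/2},v^{m/2}\in L^2(0,T;H^1)$, and each of $\nabla u^m$, $\nabla v^m$, $u\nabla U$, $v\nabla V$, $u\nabla\psi$, $v\nabla\psi$ belongs to $L^2(0,T;L^1)$. For all $t\ge0$ and $\varphi\in C_c^\infty(\mathbb R^d)$,*

$$
\int u(t)\varphi-\int u^0\varphi=-\int_0^t\!\!\int F_u\cdot\nabla\varphi, \tag{3}
$$

*and likewise for $v$.*

**(b)** *For every $t\ge0$, with the convention $0/0=0$,*

$$
E(u(t),v(t))+\int_0^t\!\!\int\Big(\frac{|F_u|^2}{u}+\frac{|F_v|^2}{v}\Big)\le E(u^0,v^0).
$$

*Moreover $\int(u^m+u|\log u|+|x|^2u)$, the same integral for $v$, and $\|\nabla\psi\|_2$ are bounded on $[0,\infty)$.*

**(c)** *If $u^0,v^0\in L^p$ with $1\le p\le\infty$, then for every $t\ge0$,*

$$
\|(u(t),v(t))\|_p\le e^{(1-1/p)\lambda t}\,\|(u^0,v^0)\|_p .
$$

### Previous results

The reference result is that of Kinderlehrer, Monsaingeon and Xu [KMX, Theorems 2 and 3]. They assume (2) with $\lambda=\max(\|\Delta U\|_\infty,\|\Delta V\|_\infty)<\infty$. Their data have finite second moments, satisfy $h(u^0),h(v^0)\in L^1$, and lie in $L^{r_0}$ for some

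$$
r_0>\max\{m,\,2d/(d+1)\}.
$$

They obtain a $W_2$-continuous weak solution as in (a), the uniform bounds on the terms of the energy, and $E(u(t),v(t))\le E(u^0,v^0)$ for a.e. $t$. They also obtain (c) with the factor $Ce^{\lambda t}$, and $u,v\in L^\infty(0,T;L^p)$ for $1\le p\le 2d/(d+1)$.

Our theorem contains all of this. The Hardy–Littlewood–Sobolev inequality $\|\nabla G*w\|_2\le C\|w\|_{2d/(d+2)}$ [St, Ch. V] shows that their data have finite energy. Their data also lie in $L^p$ for all $1\le p\le r_0$, so (c) gives their last assertion.

I know of no other proof of their theorem in its full range. For linear diffusion there is a large literature; see [GG, BFPR] for bounded domains and [WJ] for the whole space. The construction in [BFPR], for example, uses classical quasilinear parabolic theory, the Leray–Schauder theorem and several successive approximations. Finite-energy solutions of a related boundary value problem with steric effects are constructed in [HKLL].

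### What is new

The main contribution is the proof, which treats $m=1$ and $m>1$ together.

| Task | In [KMX] | Here |
|---|---|---|
| Approximate solutions | The scheme of [JKO], Brenier's theorem, and Euler–Lagrange equations for a singular interaction | Picard–Lindelöf |
| $L^p$ and gradient bounds | Two flow interchanges [MMS], using porous-medium theory and evolution variational inequalities | One pointwise convexity inequality |
| Strong compactness | Weighted Nikolskii spaces, negative Sobolev spaces and Simon's lemma | One convolution estimate |
| Semicontinuity of the electric energy | Lorentz spaces and Liouville's theorem | Fatou's lemma |

The statement is also stronger. It includes the dissipation term in (b), and it needs no $L^{r_0}$ hypothesis. For instance, data with finite second moments in $L^{\max\{m,\,2d/(d+2)\}}$ are allowed. This covers the endpoint left open in [KMX]. For $m<2d/(d+1)$ it goes below the exponent suggested there to be sharp. We claim nothing about uniqueness or about convergence of the scheme used in [KMX].

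### The idea and its sources

Formally, (1) has two a priori estimates. The first is the decay of $E$. The second bounds $\int (f(u)+f(v))$ for convex $f$. With $P(s)=sf'(s)-f(s)$, the electric field contributes to the time derivative of this integral the term

$$
\int (P(u)-P(v))\,\Delta\psi=-\int(P(u)-P(v))(u-v)\le0 .
$$

This cancellation is classical for two species and is also central in [KMX]. Mollifying $G$ destroys it. We keep it by using the bounded operator $L=\Delta(1-\varepsilon^2\Delta)^{-1}$ throughout. Its Poisson equation $-L\psi=w$ has the explicit solution $\psi=G*w+\varepsilon^2w$.

Upwinding along the chemical potential comes from finite volume methods [CCH, CGT]. Nonlocal upwind equations and their local limits were studied for interaction energies in [EPSS, EHS]. Our compactness step is a simple instance of the ideas of [BBM], and controlling the drift through the energy dissipation appears in [BFPR]. The combination of upwinding with this particular $L$ and its exact Poisson solver is, to my knowledge, new.

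Besides basic real analysis, we use the theorems of Picard–Lindelöf, Plancherel, Dunford–Pettis, Arzelà–Ascoli and Egorov. About $W_2$ we need only that convergence in $W_2$ is equivalent to weak convergence of measures together with convergence of second moments [Vi, Theorem 7.12].

**Conventions.** Throughout, $0<\varepsilon\le1$ and $a^\pm=\max(\pm a,0)$. Constants $C$ do not depend on $\varepsilon$ or $t$. Each statement about $u,U,\psi$ has a twin about $v,V,-\psi$, with the same proof.

## 2. The approximate system

### Difference calculus

Let $\Gamma_s$ be the heat kernel and put $J=\int_0^\infty e^{-s}\Gamma_s\,ds$. This is a positive radial probability density with all moments finite, and

$$
\int z_iz_jJ\,dz=2\delta_{ij},\qquad \int e^{i\xi\cdot z}J\,dz=\frac1{1+|\xi|^2}.
$$

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\sigma$ be the scalar product and norm for the measure $d\sigma=\frac12J(z)\,dx\,dz$ on $\mathbb R^d\times\mathbb R^d$. For vector fields $a(x),b(x)$ we then have $\langle z\cdot a,z\cdot b\rangle=\int a\cdot b$. Define

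$$
Df(x,z)=D_\varepsilon f(x,z)=\frac{f(x+\varepsilon z)-f(x)}{\varepsilon},\qquad
\operatorname{Div}A(x)=\frac1\varepsilon\int A(x,z)J(z)\,dz .
$$

The involution $(x,z)\mapsto(x+\varepsilon z,-z)$ preserves $\sigma$. Call $A$ *odd* if it changes sign under this involution; every $Df$ is odd. Changing variables gives

$$
\int\varphi\operatorname{Div}A=-\langle D\varphi,A\rangle
\qquad\text{if $A$ is odd and }\varphi(x)A\in L^1(\sigma). \tag{4}
$$

Put $J_\varepsilon=\varepsilon^{-d}J(\cdot/\varepsilon)$ and

$$
Lf=\operatorname{Div}Df=\varepsilon^{-2}(J_\varepsilon*f-f),\qquad Kw=G*w+\varepsilon^2w .
$$

Since $G\in L^1+L^\infty$, the operator $K$ is bounded from $L^1\cap L^\infty$ to $L^\infty$. The Fourier symbols of $-L$ and $K$ are $|\xi|^2/(1+\varepsilon^2|\xi|^2)$ and its reciprocal $|\xi|^{-2}+\varepsilon^2$. With Plancherel's theorem, this gives, for $w\in L^1\cap L^\infty$,

$$
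-LKw=w,\qquad \|DKw\|_\sigma^2=\int wKw=\int(|\xi|^{-2}+\varepsilon^2)|\hat w|^2\,d\xi . \tag{5}
$$

Similarly $\|\nabla G*w\|_2^2=\int|\xi|^{-2}|\hat w|^2\in[0,\infty]$ for all $w\in L^1$. For $f\in L^2$,

$$
\|D_\varepsilon f\|_\sigma^2=\int\frac{|\xi|^2|\hat f|^2}{1+\varepsilon^2|\xi|^2}\,d\xi,
\qquad\text{so}\qquad \|D_rf\|_\sigma\le\|D_\varepsilon f\|_\sigma\quad\text{for }r\ge\varepsilon. \tag{6}
$$

### Two truncations

To obtain a locally Lipschitz vector field, we cut off $h'$ near $0$ and slow the growth of $U$.

Let $\eta(s)=s\log s$. For $f=h$ or $f=\eta$, put

$$
f_\varepsilon(s)=\int_0^sf'(\max(r,\varepsilon))\,dr .
$$

This function is convex, with locally Lipschitz derivative on $\mathbb R$. For $s\ge0$ we have $f(s)\le f_\varepsilon(s)\le|f(s)|+f'(1)s$, and $f_\varepsilon(s)\downarrow f(s)$ as $\varepsilon\downarrow0$.

Next put $U_0=U$ and

$$
U_\varepsilon=\chi_\varepsilon(U),\qquad \chi_\varepsilon(s)=\int_0^s(1+\varepsilon r)^{-1/2}dr .
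$$

By (2), $U_\varepsilon$ is globally Lipschitz and $U_\varepsilon\ge U_1\ge2\sqrt c\,|x|-2$. As $\varepsilon\downarrow0$, we have $U_\varepsilon\uparrow U$, and $DU_\varepsilon\to z\cdot\nabla U$ locally uniformly.

From $\Delta U\le\lambda$ we get $\Gamma_s*U\le U+\lambda s$. Since $J_\varepsilon=\int_0^\infty e^{-s}\Gamma_{\varepsilon^2s}\,ds$, it follows that $LU\le\lambda$. Concavity of $\chi_\varepsilon$ then gives

$$
LU_\varepsilon\le\chi_\varepsilon'(U)\,LU\le\lambda . \tag{7}
$$

The truncated potentials still confine. The inequality $s(\log s)^-\le sW+e^{-W}$ for $W\ge0$, applied with $W=U_1/4$, yields

$$
h(s)+sU_\varepsilon\ \ge\ |h(s)|+\tfrac12sU_\varepsilon-2e^{-U_1/4}. \tag{8}
$$

Here $e^{-U_1/4}\in L^1$. Also $s(\log s)^+\le|h(s)|$. So the following holds for probability densities $\rho$, uniformly in $\varepsilon\in[0,1]$.

**Coercivity.** *The integral $\int(h(\rho)+\rho U_\varepsilon)$ is bounded below. An upper bound for it gives an upper bound for $\int(\rho^m+\rho|\log\rho|+\rho U_\varepsilon)$.*

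### The ordinary differential equation

The approximate system is

$$
\begin{aligned}
\partial_tu&=\operatorname{Div}(u^\uparrow D\mu_u), & \mu_u&=h_\varepsilon'(u)+U_\varepsilon+\psi,\\
\partial_tv&=\operatorname{Div}(v^\uparrow D\mu_v), & \mu_v&=h_\varepsilon'(v)+V_\varepsilon-\psi,
\end{aligned}
\qquad\psi=K(u-v), \tag{9}
$$

with initial data $\Gamma_{\varepsilon^2}*u^0$ and $\Gamma_{\varepsilon^2}*v^0$. The *upwind value* $u^\uparrow(x,z)$ is $u^+(x+\varepsilon z)$ if $D\mu_u(x,z)>0$, and $u^+(x)$ otherwise. The flux is therefore the odd function

$$
u^\uparrow D\mu_u=u^+(x+\varepsilon z)\,(D\mu_u)^+-u^+(x)\,(D\mu_u)^- . \tag{10}
$$

We work in the Banach space $X$ with norm $\|f\|_\infty+\int(1+|x|)|f|$, and we write

$$
g_u=\sqrt{u^\uparrow}\,D\mu_u,\qquad \bar u=\max(u,\varepsilon),
$$

$$
E_\varepsilon(u,v)=\int\Big(h_\varepsilon(u)+h_\varepsilon(v)+uU_\varepsilon+vV_\varepsilon+\tfrac12(u-v)K(u-v)\Big).
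$$

## 3. Solving the approximate system

**Proposition.** *System (9) has a solution in $C^1([0,\infty);X^2)$. It consists of probability densities and satisfies (c). Moreover,*

$$
E_\varepsilon(u(t),v(t))+\int_0^t\big(\|g_u\|_\sigma^2+\|g_v\|_\sigma^2\big)\le E(u^0,v^0)+o(1)\quad(\varepsilon\to0), \tag{11}
$$

$$
\sup_{t\ge0}\Big(\int(u^m+u|\log u|+|x|u)+\|D\psi\|_\sigma^2\Big)+\int_0^\infty\|g_u\|_\sigma^2\le C, \tag{12}
$$

$$
\int_0^T\|D\bar u^{m/2}\|_\sigma^2\le C(1+T). \tag{13}
$$

**Proof.** *Local existence.* On each ball of $X^2$, the map $(u,v)\mapsto\mu_u-U_\varepsilon\in L^\infty$ is bounded and Lipschitz. In particular $|D\mu_u|\le C_\varepsilon(1+|z|)$ there. Translation by $\varepsilon z$ has norm at most $1+|z|$ on $X$. Hence, for fixed $z$, the flux (10) is a Lipschitz map from the ball to $X$, with constant at most $C_\varepsilon(1+|z|)^2$. This constant is integrable against $J$.

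So the right side of (9) is Lipschitz on balls of $X^2$. The Picard–Lindelöf theorem gives a solution, which continues as long as its norm stays bounded.

Where $u(x)<0$, the flux (10) is nonnegative, so $\partial_tu\ge0$. Thus $\frac d{dt}\int(u^-)^2\le0$, and $u\ge0$. Mass is conserved by (4) with $\varphi=1$.

*Energy.* The functional $E_\varepsilon$ is $C^1$ on $X^2$, with first variations $\mu_u$ and $\mu_v$. By (4),

$$
\frac d{dt}E_\varepsilon(u,v)=-\|g_u\|_\sigma^2-\|g_v\|_\sigma^2 .
$$

To bound the initial energy we use Jensen's inequality for $h_\varepsilon$, the bound $\Gamma_{\varepsilon^2}*U_\varepsilon\le U+\lambda\varepsilon^2$, and (5) together with $(|\xi|^{-2}+\varepsilon^2)e^{-2\varepsilon^2|\xi|^2}\le|\xi|^{-2}$. They give

$$
E_\varepsilon\big|_{t=0}\le E(u^0,v^0)+\int\big[(h_\varepsilon-h)(u^0)+(h_\varepsilon-h)(v^0)\big]+2\lambda\varepsilon^2 .
$$

The integral is bounded and tends to $0$ by dominated convergence. This proves (11). Then (12) follows from $h_\varepsilon\ge h$, coercivity and (5).

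*Convex functionals.* Let $f\in C^1([0,\infty))$ be convex with $f(0)=0$, and put $P(s)=sf'(s)-f(s)$. For all $a,b\ge0$,

$$
a\,(f'(b)-f'(a))\ \le\ P(b)-P(a)\ \le\ b\,(f'(b)-f'(a)).
$$

Indeed, each inequality says that $f$ lies above one of its tangents. In particular $P$ is nondecreasing and nonnegative, and $P(u)\in L^1$.

Take $a=u(x)$ and $b=u(x+\varepsilon z)$. Use the right inequality where $D\mu_u>0$ and the left one elsewhere. The result is

$$
u^\uparrow D\mu_u\;Df'(u)\ \ge\ D\mu_u\;DP(u).
$$

By (4), therefore,

$$
\frac d{dt}\int f(u)\le-\langle DP(u),D\mu_u\rangle
=-\langle DP(u),Dh_\varepsilon'(u)\rangle+\int P(u)\,(LU_\varepsilon+L\psi).
$$

Add the twin inequality for $v$. By (5), the terms containing $\psi$ sum to $-\int(P(u)-P(v))(u-v)\le0$. With (7), we obtain

$$
\frac d{dt}\int\big(f(u)+f(v)\big)+\langle DP(u),Dh_\varepsilon'(u)\rangle+\langle DP(v),Dh_\varepsilon'(v)\rangle\le\lambda\int\big(P(u)+P(v)\big). \tag{14}
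$$

Both brackets are nonnegative, because $P$ and $h_\varepsilon'$ are nondecreasing. We use (14) twice.

First take $f(s)=s^p$ with $1<p<\infty$, so that $P=(p-1)f$. Gronwall's lemma and $\|\Gamma_{\varepsilon^2}*u^0\|_p\le\|u^0\|_p$ give

$$
\|(u(t),v(t))\|_p\le e^{(1-1/p)\lambda t}\|(u(0),v(0))\|_p\le e^{(1-1/p)\lambda t}\|(u^0,v^0)\|_p .
$$

Letting $p\to\infty$ covers $p=\infty$, and $p=1$ is conservation of mass. This proves (c). Since $u(0),v(0)$ are bounded, the first inequality and (12) bound the $X^2$ norm on bounded time intervals. So the solution is global.

Next take $f=\eta_\varepsilon$, so that $P(u)=\bar u-\varepsilon\le u$. By Cauchy–Schwarz, for $a,b>0$,

$$
(b-a)(h'(b)-h'(a))\ge\Big(\int_a^b\sqrt{h''}\Big)^2=\frac4m\,(b^{m/2}-a^{m/2})^2 .
$$

Since $h_\varepsilon'(u)=h'(\bar u)$, the first bracket in (14) is at least $\frac4m\|D\bar u^{m/2}\|_\sigma^2$. The right side of (14) is at most $2\lambda$. Finally $\int|\eta_\varepsilon(u)|\le1+\int u|\log u|\le C$ by (12). Integrating in time gives (13). ∎

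## 4. Proof of the theorem

Write $u_\varepsilon,v_\varepsilon,\psi_\varepsilon$ for the solution of (9). Write $g_\varepsilon$ for the corresponding $g_u$, and put $q_\varepsilon=\bar u_\varepsilon^{m/2}$. We let $\varepsilon\to0$ along a sequence and pass to subsequences without relabelling.

### Step 1. Weak convergence at every time

By (12) and the Dunford–Pettis theorem, all $u_\varepsilon(t)$ lie in one weakly compact subset of $L^1$. On this set, countably many test functions in $C_c^\infty$ determine the weak topology. For $\varphi\in C_c^\infty$, (4) gives

$$
\int u_\varepsilon(t)\varphi-\int u_\varepsilon(s)\varphi=-\int_s^t\big\langle g_\varepsilon,\sqrt{u_\varepsilon^\uparrow}\,D\varphi\big\rangle . \tag{15}
$$

We have $u_\varepsilon^\uparrow\le u_\varepsilon(x)+u_\varepsilon(x+\varepsilon z)$ and $|D\varphi|\le|z|\,\|\nabla\varphi\|_\infty$. By (12), the right side of (15) is thus at most $C\|\nabla\varphi\|_\infty|t-s|^{1/2}$ in absolute value.

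By Arzelà–Ascoli, along a subsequence, $u_\varepsilon(t)\rightharpoonup u(t)$ in $L^1$ for every $t\ge0$. The limit is a weakly continuous curve of probability densities with $u(0)=u^0$. Property (c) passes to the limit, because it defines a closed convex subset of $L^1\times L^1$.

The pair $(u,v)$ is now fixed. Put $\psi=G*(u-v)$ and let $T>0$ be arbitrary.

### Step 2. Strong convergence

Let $B$ be a ball and let $r\ge\varepsilon$. By (12), $q_\varepsilon(t)$ is bounded in $L^2$ on translates of $B$, uniformly in $\varepsilon$, $t$ and the translate. We use Jensen's inequality with $|a-b|^m\le|a^m-b^m|$, then Cauchy–Schwarz, and finally (6) for $q_\varepsilon-\varepsilon^{m/2}\in L^2$:

$$
\begin{aligned}
\int_B|J_r*\bar u_\varepsilon-\bar u_\varepsilon|^m
&\le\int_B\!\int|q_\varepsilon(x+rz)^2-q_\varepsilon(x)^2|\,J(z)\,dz\,dx\\
&\le C_B\,r\,\|D_rq_\varepsilon\|_\sigma\le C_B\,r\,\|D_\varepsilon q_\varepsilon\|_\sigma .
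\end{aligned}
$$

With (13) and $|\bar u_\varepsilon-u_\varepsilon|\le\varepsilon$, this yields

$$
\|J_r*u_\varepsilon-u_\varepsilon\|_{L^1((0,T)\times B)}\le C_{B,T}\,(r^{1/m}+\varepsilon).
$$

Convolution with $J_r$ is compact from $L^1(\mathbb R^d)$ to $L^1(B)$. Indeed, this holds for $C_c^\infty$ kernels by Arzelà–Ascoli, and such kernels approximate $J_r$ in $L^1$. So Step 1 and dominated convergence in $t$ give $J_r*u_\varepsilon\to J_r*u$ in $L^1((0,T)\times B)$ for fixed $r$.

Letting $\varepsilon\to0$ and then $r\to0$, we get $u_\varepsilon\to u$ in $L^1((0,T)\times B)$. The moment bound in (12) controls the tails, so

$$
u_\varepsilon\to u\quad\text{in }L^1((0,T)\times\mathbb R^d). \tag{16}
$$

Let $\Omega=(0,T)\times\mathbb R^d\times\mathbb R^d$, with the measure $dt\,d\sigma$. Translations are continuous in $L^1$. So (16) and dominated convergence in $z$ show that $u_\varepsilon(t,x)$ and $u_\varepsilon(t,x+\varepsilon z)$ both converge to $u(t,x)$ in $L^1(\Omega)$, even with the weight $1+|z|^2$. The same is true of $u_\varepsilon^\uparrow$, which at each point equals one of the two. We may assume that all three converge a.e. Since $|\sqrt a-\sqrt b|^2\le|a-b|$, we also get

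$$
\sqrt{u_\varepsilon^\uparrow}\,D\varphi\to\sqrt u\;z\cdot\nabla\varphi\quad\text{in }L^2(\Omega),\qquad\varphi\in C_c^\infty(\mathbb R^d). \tag{17}
$$

### Step 3. Difference quotients

*Suppose that $f_\varepsilon\to f$ in $L^1_{\rm loc}((0,T)\times\mathbb R^d)$ and that $Df_\varepsilon$ is bounded in $L^2(\Omega)$. Then $\nabla f\in L^2((0,T)\times\mathbb R^d)$ and $Df_\varepsilon\rightharpoonup z\cdot\nabla f$ in $L^2(\Omega)$.*

To see this, let $A$ be any weak limit point. Moving the difference quotient onto a test function $\zeta\in C_c^\infty(\Omega)$ gives

$$
\int_\Omega A\zeta=-\int_\Omega f\,z\cdot\nabla_x\zeta .
$$

Choose $\zeta=\phi(t,x)\,z_i\,\beta(|z|)$, with a fixed nonzero $0\le\beta\in C_c^\infty(0,\infty)$. As $J$ is radial, this gives $|\iint f\,\partial_i\phi|\le C\|\phi\|_2$. Hence $\nabla f\in L^2$, and the displayed identity says that $A=z\cdot\nabla f$.

We apply this twice. First, $q_\varepsilon\to u^{m/2}$ a.e., and $q_\varepsilon$ is locally bounded in $L^2$, so the convergence holds in $L^1_{\rm loc}$. Second, $\psi_\varepsilon\to\psi$ in $L^1_{\rm loc}$, by (16) and $G\in L^1+L^\infty$. By (12) and (13),

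$$
Dq_\varepsilon\rightharpoonup z\cdot\nabla u^{m/2},\qquad D\psi_\varepsilon\rightharpoonup z\cdot\nabla\psi\qquad\text{in }L^2(\Omega). \tag{18}
$$

Fatou's lemma and (12) give $u^{m/2}\in L^2((0,T)\times\mathbb R^d)$. Hence $u^{m/2}\in L^2(0,T;H^1)$ and $\nabla u^m=2u^{m/2}\nabla u^{m/2}$. In particular $F_u$ is defined a.e. and vanishes where $u=0$.

### Step 4. The flux

By (12), we may assume that $g_\varepsilon\rightharpoonup g$ in $L^2(\Omega)$. Cauchy's mean value theorem gives $Dh'(\bar u_\varepsilon)=c_\varepsilon Dq_\varepsilon$, where $c_\varepsilon=2\theta^{m/2-1}$ for some $\theta$ between $\bar u_\varepsilon(x)$ and $\bar u_\varepsilon(x+\varepsilon z)$. Thus

$$
g_\varepsilon=\sqrt{u_\varepsilon^\uparrow}\,\big(c_\varepsilon Dq_\varepsilon+DU_\varepsilon+D\psi_\varepsilon\big). \tag{19}
$$

Almost everywhere on $\{u>0\}\subset\Omega$,

$$
\sqrt{u_\varepsilon^\uparrow}\to\sqrt u,\qquad c_\varepsilon\to2u^{m/2-1},\qquad DU_\varepsilon\to z\cdot\nabla U .
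$$

By Egorov's theorem, $\{u>0\}$ is, up to a null set, a countable union of sets of finite measure on which these convergences are uniform and their limits are bounded. On each such set, (18) lets us pass to the weak limit in (19). This gives

$$
\sqrt u\,g=z\cdot\big(2u^{m/2}\nabla u^{m/2}+u\nabla U+u\nabla\psi\big)=z\cdot F_u .
$$

The identity also holds on $\{u=0\}$, where both sides vanish. Consequently, for $t\le T$,

$$
\int_0^t\!\!\int\frac{|F_u|^2}{u}\le\int_0^t\|g\|_\sigma^2\le\liminf_{\varepsilon\to0}\int_0^t\|g_\varepsilon\|_\sigma^2\le C. \tag{20}
$$

Now let $\varepsilon\to0$ in (15) with $s=0$. By (17), the right side tends to

$$
-\int_0^t\langle z\cdot F_u,\,z\cdot\nabla\varphi\rangle=-\int_0^t\!\!\int F_u\cdot\nabla\varphi .
$$

This proves (3).

### Step 5. The remaining assertions

*Energy.* Fix $r\in(0,1]$. For $\varepsilon\le r$ and nonnegative $\rho_1,\rho_2\in X$, (5) shows that $E_\varepsilon(\rho_1,\rho_2)$ is at least

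$$
\int\big(h(\rho_1)+\rho_1U_r\big)+\int\big(h(\rho_2)+\rho_2V_r\big)+\frac12\int\frac{|\hat\rho_1-\hat\rho_2|^2}{|\xi|^2}\,d\xi .
$$

This functional is convex on pairs of nonnegative $L^1$ functions. It is lower semicontinuous in $L^1\times L^1$ by Fatou's lemma, using (8) for the first two terms. It is therefore weakly lower semicontinuous.

Take the lower limit in (11), using Step 1 and (20). Then let $r\downarrow0$ by monotone convergence. This gives the inequality in (b) for every $t$. The uniform bounds in (b) follow from coercivity with $\varepsilon=0$.

*Integrability of the flux terms.* We have

$$
\|\nabla u^m\|_1\le2\|u^{m/2}\|_2\|\nabla u^{m/2}\|_2,\qquad
\|u\nabla U\|_1\le C,\qquad
\|F_u\|_1^2\le\int\frac{|F_u|^2}{u}.
$$

By (b) and Step 3, these three fields belong to $L^2(0,T;L^1)$. Hence so does $u\nabla\psi=F_u-\nabla u^m-u\nabla U$. This completes (a).

*Continuity.* By (b) and Cauchy–Schwarz, $|x|\,|F_u|\in L^1((0,T)\times\mathbb R^d)$. In (3), take $\varphi=|x|^2\kappa(x/R)$, where $\kappa\in C_c^\infty$ equals $1$ near $0$. Since $|\nabla\varphi|\le C|x|$ uniformly in $R$, letting $R\to\infty$ gives

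$$
\int|x|^2u(t)=\int|x|^2u^0-2\int_0^t\!\!\int x\cdot F_u .
$$

So the second moment is continuous in $t$. Together with the weak continuity from Step 1, this is continuity in $W_2$. The theorem is proved. ∎

## References

[BBM] J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439–455.

[BFPR] D. Bothe, A. Fischer, M. Pierre, G. Rolland, *Global existence for diffusion-electromigration systems in space dimension three and higher*, arXiv:1311.1652.

[CCH] J. A. Carrillo, A. Chertock, Y. Huang, *A finite-volume method for nonlinear nonlocal equations with a gradient flow structure*, Commun. Comput. Phys. 17 (2015), 233–258.

[CGT] C. Cancès, T. O. Gallouët, G. Todeschi, *A variational finite volume scheme for Wasserstein gradient flows*, arXiv:1907.08305.

[EHS] A. Esposito, G. Heinze, A. Schlichting, *Graph-to-local limit for the nonlocal interaction equation*, arXiv:2306.03475.

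[EPSS] A. Esposito, F. S. Patacchini, A. Schlichting, D. Slepčev, *Nonlocal-interaction equation on graphs: gradient flow structure and continuum limit*, arXiv:1912.09834.

[GG] H. Gajewski, K. Gröger, *On the basic equations for carrier transport in semiconductors*, J. Math. Anal. Appl. 113 (1986), 12–35.

[HKLL] B. Hao, F. Kong, K. F. Lam, C. Liu, *Global finite-energy weak solutions and sharp entropy decay for a Poisson–Nernst–Planck system with interspecies drag and steric effects*, arXiv:2607.21742.

[JKO] R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998), 1–17.

[KMX] D. Kinderlehrer, L. Monsaingeon, X. Xu, *A Wasserstein gradient flow approach to Poisson–Nernst–Planck equations*, ESAIM Control Optim. Calc. Var. 23 (2017), 137–164. Theorem numbers refer to arXiv:1501.04437.

[MMS] D. Matthes, R. J. McCann, G. Savaré, *A family of nonlinear fourth order equations of gradient flow type*, Comm. Partial Differential Equations 34 (2009), 1352–1397.

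[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[Vi] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.

[WJ] H. Wu, J. Jiang, *Global solution to the drift-diffusion-Poisson system for semiconductors with nonlinear recombination-generation rate*, arXiv:1108.5844.
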